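\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Dg}{\triangle_g}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\title[Multiplicity without blow-up analysis]{Multiplicity for the Einstein-scalar field Lichnerowicz equation without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Premoselli's multiplicity theorem for the Einstein-scalar field Lichnerowicz equation in dimensions $n=3,4,5$. The blow-up analysis is replaced by the Bochner formula and one application of the maximum principle. The proof also shows that the succession ``two solutions, one solution, no solution'' persists when the coefficient of the critical term changes sign.
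\end{abstract}

\maketitle

\section{Statement of the results.}

Throughout the paper $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $3\le n\le 5$. We write $\Dg=-\mathrm{div}_g\nabla$ and $p=2^*=\frac{2n}{n-2}$, so that $3<p\le 6$. Our purpose is to count the solutions of the Einstein-scalar field Lichnerowicz equation
\begin{equation}\label{ELt}\tag{$EL_\theta$}
\Dg u+hu=fu^{p-1}+\frac{\theta a}{u^{p+1}},
\end{equation}
in which $h,f,a\in C^\infty(M)$ and $\theta>0$. Solutions, subsolutions and supersolutions are always smooth and positive. Integrals are taken with respect to $dv_g$, and $\|\cdot\|_s$ is the norm of $L^s(M)$.

\medskip

The equation comes from the construction of initial data in general relativity, see Choquet-Bruhat, Isenberg and Pollack \cite{ChoIsPo}. Given a smooth potential $V$, smooth functions $\psi,\tau,\pi$ and a smooth transverse traceless tensor $U$, the conformal method asks for a function $u>0$ and a vector field $W$ with
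\begin{equation}\label{system}
\begin{cases}
\Dg u+hu=fu^{p-1}+c_n\big(|U+\mathcal{L}_gW|^2+\pi^2\big)u^{-p-1},\\
\mathrm{div}_g(\mathcal{L}_gW)=\frac{n-1}{n}u^{p}\nabla\tau-\pi\nabla\psi .
\end{cases}
\end{equation}
Here $\mathcal{L}_g$ is the conformal Killing operator, $c_n=\frac{n-2}{4(n-1)}$, $h=c_n(R(g)-|\nabla\psi|^2)$ and $f=c_n(2V(\psi)-\frac{n-1}{n}\tau^2)$. For constant $\tau$ the second equation does not involve $u$, and the first has the form \eqref{ELt}. The case $f\le0$ is treated in Isenberg \cite{Ise} and in \cite{ChoIsPo}. When $f$ is positive somewhere, existence results are due to Hebey, Pacard and Pollack \cite{HePaPo} and to Ng\^o and Xu \cite{NgoXu}. We prove the following.

\begin{theo}\label{Th1}
Let $3\le n\le 5$. Suppose that $\Dg+h$ is coercive, that $a\ge0$ and $a\not\equiv0$, and that $\max_Mf>0$. There is $\theta_\star\in(0,+\infty]$ such that \eqref{ELt} has:
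\begin{itemize}
\item at least two solutions if $0<\theta<\theta_\star$,
\item exactly one solution if $\theta=\theta_\star<+\infty$,
\item no solution if $\theta>\theta_\star$.
\end{itemize}
Moreover $\theta_\star$ is finite if $f$ and $a$ are both positive at some point, and in particular if $f>0$ in $M$.
\end{theo}

This contains the main theorem of Premoselli \cite[Theorem 1.1]{Pre}. Under the same assumptions, that theorem gives $0<\theta_1\le\theta_2\le+\infty$ with at least two solutions below $\theta_1$, at least one below $\theta_2$ and none above $\theta_2$. For $f>0$ it adds that $\theta_1=\theta_2<+\infty$, with exactly one solution at this value. Theorem \ref{Th1} shows that one can take $\theta_1=\theta_2$ even if $f$ changes sign. Before \cite{Pre}, Ma and Wei \cite{MaWei} had proved, for positive $h,f,a$, that there are two solutions if the minimal solution is strictly stable, and only one if it is not. For the constraint equations we obtain the following statement, which is in \cite{Pre} when $f>0$.

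\begin{corol}
Suppose that $g$ has no nonzero conformal Killing field, that $\tau$ is constant, that $(\pi,U)\not\equiv(0,0)$, that $\Dg+h$ is coercive and that $\frac{n-1}{n}\tau^2<2\max_MV(\psi)$. Then, for some $\theta_\star\in(0,+\infty]$, the three alternatives of Theorem \ref{Th1} hold for the system \eqref{system} with data $(\psi,\tau,\theta\pi,\theta U)$.
\end{corol}

\begin{proof}
The vector equation has a unique solution, of the form $\theta W$ with $W$ independent of $\theta$. What remains is $(EL_{\theta^2})$ with $a=c_n(|U+\mathcal{L}_gW|^2+\pi^2)$. If $\pi\equiv0$ then $W=0$, so $a\not\equiv0$ in every case.
\end{proof}

The difficulty in Theorem \ref{Th1} is compactness at the critical exponent. In \cite{Pre} it is obtained from a blow-up analysis, which builds on Druet and Hebey \cite{DruHeb}. That analysis involves the classification of entire solutions, sharp estimates around each bubble, Pohozaev identities and a study of clusters of bubbles. The other classical approach to such problems, that of Brezis and Nirenberg \cite{BreNir}, rests on the best Sobolev constant and on expansions of the energy of test functions. None of these is needed here. We use the Sobolev embeddings, standard elliptic theory, the Bochner formula, the method of sub- and supersolutions and the mountain-pass theorem. No result on the Lichnerowicz equation is assumed.

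Section \ref{secstab} states the a priori bound that gives compactness, and sections \ref{secest} and \ref{secmax} prove it. In section \ref{secmp} we produce a second solution above any strictly stable one. Section \ref{secstable} finds a strictly stable solution by means of a change of unknown that makes the equation convex. Theorem \ref{Th1} follows in section \ref{secmult}.

\section{An a priori bound for the equation.}\label{secstab}

The next result covers the critical equation together with its subcritical approximations. It requires neither coercivity nor a sign for $a$.

\begin{theo}\label{Thbound}
Let $3<q_0\le q\le p$ and $\Lambda\ge1$. Let $h,f,a$ be smooth functions whose $C^2$ norms are at most $\Lambda$, and let $u\ge1/\Lambda$ be a solution of
\begin{equation}\label{ELq}
\Dg u+hu=fu^{q-1}+\frac{a}{u^{q+1}}.
\end{equation}
If $f\ge1/\Lambda$, or if $\|u\|_p\le\Lambda$, then $\|u\|_{C^{2,1/2}(M)}\le C$, where $C$ depends only on $(M,g)$, $q_0$ and $\Lambda$.
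\end{theo}

Such bounds were proved by blow-up analysis in \cite{DruHeb} for $q=p$ and in \cite[Theorem 2.1]{Pre} for $q\to p$. The latter allows perturbations of $a$ that are only small in $C^0$, which we do not cover and do not need. Related $\sup\times\inf$ inequalities were obtained by reflection methods by Li and Zhang \cite{LiZhang} and Bahoura \cite{Bah}.

Our proof estimates the Laplacian $P$ of $v=u^{-(q-2)/2}$. This function and the identity it satisfies go back to the arguments of Obata \cite{Obata} and Gidas and Spruck \cite{GiSp}. For $\Dg u=u^{q-1}$ they appear in exactly our form in Ciraolo, Farina and Polvara \cite{CiFaPo}, who integrate the identity to prove classification theorems. Lu \cite{Lu} applies the maximum principle to related functions when the exponent is strictly subcritical. What we add is the comparison of $P$ with a barrier $A-v^\beta$, which turns a lower bound for $u$ into an upper bound, uniformly up to the critical exponent.

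\section{Two estimates.}\label{secest}

In this section and the next, $u$ is as in Theorem \ref{Thbound}, and $C$ denotes positive constants that depend only on $(M,g)$, $q_0$ and $\Lambda$. We first dispose of the region where $f$ is small or negative, with the test-function argument of Trudinger \cite{Tru}.

\begin{lemme}\label{lemsmall}
There is $\delta>0$, depending only on $(M,g)$, $q_0$ and $\Lambda$, such that $u+|\nabla u|\le C$ on $\{f\le\delta\}$.
\end{lemme}

\begin{proof}
If $f\ge1/\Lambda$, take $\delta=1/(2\Lambda)$, for which the set is empty. Assume then that $\|u\|_p\le\Lambda$. As $u\ge1/\Lambda$, equation \eqref{ELq} gives
\begin{equation}\label{crude}
\Dg u\le C(f^+u^{p-1}+u)\quad\text{and}\quad|\Dg u|\le Cu^{p-1}.
\end{equation}
Fix a smooth $\chi_0:\RR\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,+\infty)$. Set $\chi=\chi_0(f/\delta)$ and $y=\chi^2u$. We integrate by parts and use $\Dg(u^n)\le nu^{n-1}\Dg u$, \eqref{crude} and $y\le u$:
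\begin{align*}
\int_M|\nabla(y^n)|^2&=\int_M\chi^{4n}u^n\Dg(u^n)+4n^2\int_M|\nabla\chi|^2\,u\,y^{2n-1}\\
&\le C\delta\int_Mu^{p-2}y^{2n}+C_\delta\int_Mu\,y^{2n-1}.
\end{align*}
Here $C_\delta$ may depend on $\delta$, but $C$ does not. Add $\int_My^{2n}\le\int_Muy^{2n-1}$, and apply the Sobolev inequality on the left and H\"older's inequality on the right. Since $\frac1p+\frac{2n-1}{np}<\frac3p<1$, we get
\[
\|y\|_{np}^{2n}\le C\delta\,\|u\|_p^{p-2}\,\|y\|_{np}^{2n}+C_\delta\|u\|_p\,\|y\|_{np}^{2n-1}.
\]
Fix $\delta$ with $C\delta\Lambda^{p-2}\le\frac12$. Then $\|y\|_{np}\le C$. By \eqref{crude}, $u$ and $\Dg u$ are bounded in $L^s(\{f\le2\delta\})$ for $s=\frac{np}{p-1}>n$. The set $\{f\le2\delta\}$ contains the ball of radius $\delta/\Lambda$ around each point of $\{f\le\delta\}$. The interior $W^{2,s}$ estimate \cite[Theorem 9.11]{GiTr} and the embedding $W^{2,s}\subset C^1$ give the result.
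\end{proof}

We now change the unknown. Set
\[
N=\frac{2q}{q-2},\qquad v=u^{-\frac{q-2}{2}},\qquad P=-\Dg v,\qquad D=1+|\nabla v|^2 .
\]
Since $3<q_0\le q\le p\le6$, we have $n\le N\le N_0:=\frac{2q_0}{q_0-2}<6$ and $0<v\le\Lambda^2$. The chain rule gives $vP=\frac N2|\nabla v|^2+\frac{q-2}{2}u^{1-q}\Dg u$, so that \eqref{ELq} reads
\begin{equation}\label{eqv}
vP=\frac N2|\nabla v|^2+K,\qquad\text{where}\quad K=\frac{q-2}{2}\big(f-hv^2+av^{2N}\big).
\end{equation}
In particular
\begin{equation}\label{basic}
v|P|\le CD\ \text{ in }M,\qquad K\ge\frac\delta2-Cv\ \text{ on }\{f>\delta\}.
\end{equation}
Consider the operator
\[
\TT\phi=v\,\Dg\phi+(N-2)\langle\nabla v,\nabla\phi\rangle .
\]
Note that $\TT\phi\ge0$ at any maximum point of $\phi$.

\begin{lemme}\label{lemBochner}
We have $\TT P\le CD$ in $M$. Moreover, for every $\beta\in\RR$,
\begin{equation}\label{barrier}
-\TT(v^\beta)=\beta v^{\beta-1}\Big[\Big(\beta+1-\frac N2\Big)|\nabla v|^2+K\Big].
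\end{equation}
\end{lemme}

\begin{proof}
Formula \eqref{barrier} follows from \eqref{eqv} and
\begin{equation}\label{powers}
\Dg(v^\beta)=-\beta v^{\beta-2}\big(vP+(\beta-1)|\nabla v|^2\big).
\end{equation}
The product rule and the Bochner formula give
\begin{align*}
\Dg(vP)&=v\Dg P-2\langle\nabla v,\nabla P\rangle-P^2,\\
\tfrac12\Dg|\nabla v|^2&=-|\nabla^2v|^2-\langle\nabla v,\nabla P\rangle-\Ric(\nabla v,\nabla v).
\end{align*}
Applying $\Dg$ to \eqref{eqv}, we therefore find
\[
\TT P=\big(P^2-N|\nabla^2v|^2\big)-N\Ric(\nabla v,\nabla v)+\Dg K .
\]
The first term is nonpositive, because $P^2\le n|\nabla^2v|^2$ and $n\le N$. The second is at most $CD$. For $\beta=2$ and $\beta=2N$, \eqref{powers}, \eqref{basic} and $v\le\Lambda^2$ give $v^\beta+|\nabla(v^\beta)|+|\Dg(v^\beta)|\le CD$. As $h,f,a$ are bounded in $C^2$, it follows that $|\Dg K|\le CD$.
\end{proof}

\section{The maximum principle: proof of Theorem \ref{Thbound}.}\label{secmax}

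Let $\kappa=\frac{6-N_0}{4}\in(0,\frac34]$ and $\beta=2-\kappa$. Then $\beta>1$ and $\beta+1-\frac N2\ge\kappa$. Decreasing $\delta$ in Lemma \ref{lemsmall}, we may assume that $\delta\le\kappa$. Set
\[
A=1+\Lambda^4,\qquad\Phi=A-v^\beta,\qquad m=\max_M\frac P\Phi ,
\]
so that $1\le\Phi\le A$. We claim that $m\le C$.

We may assume that $m>0$. At a point $x_0$ where the maximum is attained, $m\le P(x_0)\le Am$. If $f(x_0)\le\delta$, Lemma \ref{lemsmall} bounds $1/v$ and $|\nabla v|$ at $x_0$, and the claim follows from \eqref{eqv}. Suppose that $f(x_0)>\delta$, and evaluate all functions at $x_0$. By \eqref{basic} we have $v\le vP/m\le CD/m$, and then $\kappa|\nabla v|^2+K\ge(\frac\delta2-\frac Cm)D$. So either $m\le4C/\delta$, and we are done, or
\begin{equation}\label{good}
\kappa|\nabla v|^2+K\ge\frac\delta4D .
\end{equation}
We use \eqref{good} twice. Together with \eqref{eqv}, it gives
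\begin{equation}\label{first}
Amv\ge vP\ge\frac\delta4 .
\end{equation}
Also, $P-m\Phi$ has a maximum at $x_0$, so Lemma \ref{lemBochner} and \eqref{good} give
\begin{equation}\label{second}
CD\ge\TT P\ge m\,\TT\Phi\ge\frac\delta4\,mv^{\beta-1}D .
\end{equation}
By \eqref{first} and \eqref{second},
\[
m^{\kappa}=\frac{mv^{\beta-1}}{(mv)^{\beta-1}}\le C,
\]
and the claim is proved.

Hence $P\le C$ in $M$. On $\{f>\delta\}$, \eqref{basic} and \eqref{eqv} now yield $\frac\delta2-Cv\le K\le vP\le Cv$. Thus $v\ge1/C$, that is $u\le C$, on this set. On $\{f\le\delta\}$ the same bound holds by Lemma \ref{lemsmall}. We have shown that $1/\Lambda\le u\le C$ in $M$, and the $W^{2,s}$ and Schauder estimates complete the proof. \qed

\medskip

The role of the dimension is visible here. The barrier requires $\beta>\frac{N-2}{2}$, and the last step requires $\beta<2$. For $q=p$ the two conditions are compatible exactly when $n<6$. This agrees with the examples of instability found in \cite{DruHeb} for $n\ge6$.

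\section{A mountain pass above a strictly stable solution.}\label{secmp}

From now on $h,f,a$ are as in Theorem \ref{Th1}. By coercivity, $\|z\|_h^2=\int_M(|\nabla z|^2+hz^2)$ defines an equivalent norm on $H^1(M)$. The linearization of \eqref{ELt} at a solution $\vp$ is
\[
L_{\theta,\vp}=\Dg+h-(p-1)f\vp^{p-2}+(p+1)\theta a\vp^{-p-2}.
\]
We denote its first eigenvalue by $\lambda_\theta(\vp)$, and call $\vp$ \emph{strictly stable} if $\lambda_\theta(\vp)>0$.

\begin{theo}\label{Thmp}
If \eqref{ELt} has a strictly stable solution $\vp$, then it has a solution $u\not\equiv\vp$.
\end{theo}

As in \cite{Pre}, $u$ will be a limit of solutions of subcritical equations. We choose these equations so that $\vp$ solves all of them, and we truncate at $\vp$, which removes the singularity.

We use the theorem of Ambrosetti and Rabinowitz \cite{AmRa} in the following form. Let $I$ be a $C^1$ functional on a Hilbert space that satisfies the Palais--Smale condition. Suppose that $I(\vp)=0$, that $I\ge\eta>0$ on the sphere of center $\vp$ and radius $\rho$, and that $I(\vp_1)\le0$ for some $\vp_1$ with $\|\vp_1-\vp\|>\rho$. Then $I$ has a critical value between $\eta$ and the maximum of $I$ on the segment $[\vp,\vp_1]$.

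\begin{proof}
In this proof, constants may depend on $\vp$ and on the data, but not on $q\in[3,p]$. Set $f_q=f\vp^{p-q}$ and $a_q=\theta a\vp^{q-p}$, and define
\[
F_q(x,t)=f_q(x)t^{q-1}+a_q(x)t^{-q-1}\ \text{ for }t\ge\vp(x),\qquad F_q(x,t)=F_q(x,\vp(x))\ \text{ for }t<\vp(x).
\]
Then $\Dg\vp+h\vp=F_q(x,\vp)$ for every $q$. Let $G_q(x,t)=\int_{\vp(x)}^tF_q(x,s)\,ds$ and
\[
I_q(u)=\frac12\big(\|u\|_h^2-\|\vp\|_h^2\big)-\int_MG_q(x,u).
\]
This functional is $C^1$ on $H^1(M)$ and vanishes at $\vp$. By the equation for $\vp$,
\begin{equation}\label{shift}
I_q(\vp+z)=\frac12\|z\|_h^2-\int_M\int_0^{z^+}\big(F_q(x,\vp+t)-F_q(x,\vp)\big)\,dt .
\end{equation}

We first check the geometry. For $t\ge0$, Taylor's formula gives
\[
|F_q(x,\vp+t)-F_q(x,\vp)-b_qt|\le C(t^2+t^{p-1}),\qquad b_q=(q-1)f\vp^{p-2}-(q+1)\theta a\vp^{-p-2}.
\]
The operator $\Dg+h-b_p=L_{\theta,\vp}$ is coercive by strict stability, and $b_q\to b_p$ uniformly as $q\to p$. So there are $q_0\in(3,p)$ and $c\in(0,1)$ such that $\|z\|_h^2-\int_Mb_qz^2\ge c\|z\|_h^2$ for all $z\in H^1(M)$ and $q\in[q_0,p]$. We apply this to $z^+$. Since $\|z\|_h^2=\|z^+\|_h^2+\|z^-\|_h^2$, \eqref{shift} and the Sobolev inequality give
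\[
I_q(\vp+z)\ge\frac c2\|z\|_h^2-C\big(\|z\|_h^3+\|z\|_h^p\big).
\]
Hence $I_q(\vp+z)\ge\eta$ for $\|z\|_h=\rho$, with $\eta,\rho>0$ independent of $q\in[q_0,p]$. Next, fix a smooth $\zeta\ge0$, $\zeta\not\equiv0$, with support in $\{f>0\}$. As $q\ge3$, on this support we have $F_q(x,\vp+t)-F_q(x,\vp)\ge f\vp^{p-3}t^2-Ct$ for $t\ge0$. Thus $I_q(\vp+t\zeta)\le Ct^2-t^3/C$. We can therefore fix $T>\rho/\|\zeta\|_h$, independent of $q$, such that $I_q(\vp+T\zeta)\le0$ and $I_q\le C$ on $[\vp,\vp+T\zeta]$.

We turn to compactness. We have $|qG_q(x,t)-tF_q(x,t)|\le C(1+|t|)$ for all $t\in\RR$. Indeed, the terms $f_qt^q$ cancel for $t\ge\vp(x)$, and the expression is affine in $t$ for $t<\vp(x)$. Since $q\ge3$,
\begin{equation}\label{AR}
qI_q(u)-I_q'(u)u\ge\frac12\|u\|_h^2-C(1+\|u\|_h),
\end{equation}
so Palais--Smale sequences are bounded. For $q<p$ the embedding $H^1(M)\subset L^q(M)$ is compact. The gradient of $I_q$ is then a compact perturbation of the identity, and the Palais--Smale condition holds.

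For $q_0\le q<p$ we thus get a critical point $u_q$ with $\eta\le I_q(u_q)\le C$, and $\|u_q\|_h\le C$ by \eqref{AR}. It satisfies weakly
\[
(\Dg+h)(u_q-\vp)=F_q(x,u_q)-F_q(x,\vp).
\]
The right-hand side vanishes where $u_q<\vp$, so testing with $(u_q-\vp)^-$ shows that $u_q\ge\vp$. Hence $u_q$ solves \eqref{ELq} with coefficients $h,f_q,a_q$, and it is smooth by the usual subcritical bootstrap. These coefficients are bounded in $C^2$, so Theorem \ref{Thbound} applies. Along a sequence $q\to p$, $u_q$ converges in $C^2(M)$ to a solution $u\ge\vp$ of \eqref{ELt}. Finally $I_p(u)\ge\eta>0=I_p(\vp)$, so that $u\not\equiv\vp$.
\end{proof}

\section{A strictly stable solution of \eqref{ELt}.}\label{secstable}

For $\theta\ge0$ and a smooth positive function $u$, let
\[
E_\theta(u)=\Dg u+hu-fu^{p-1}-\theta au^{-p-1}.
\]
We call $u$ a supersolution if $E_\theta(u)\ge0$ and a subsolution if $E_\theta(u)\le0$. By monotone iteration (Sattinger \cite{Sat}), whenever a subsolution lies below a supersolution there is a solution between them.

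We begin with a lower barrier, a variant of those of Hebey and Veronelli \cite{HeVer} and of \cite{Pre}. Let $B=1+\|h\|_\infty+\|f\|_\infty$, and let $\omega$ solve $\Dg\omega+B\omega=a$. By the strong maximum principle, $\omega>0$. Set $\ve_\theta=\min(\theta,1/\max_M\omega)$.

\begin{lemme}\label{lemlower}
If $\theta>0$ and $\bar u$ is a supersolution of \eqref{ELt}, there is a solution $\vp$ with $\ve_\theta\omega\le\vp\le\bar u$.
\end{lemme}

\begin{proof}
For any smooth positive $u$, at the points where $u\le1$ we have
\[
E_\theta(u)\le\Dg u+Bu-\ve_\theta a=(\Dg+B)(u-\ve_\theta\omega).
\]
As $\ve_\theta\omega\le1$, this shows that $\ve_\theta\omega$ is a subsolution. It also shows that $E_\theta(\bar u)$ would be negative at a negative minimum of $\bar u-\ve_\theta\omega$. Hence $\ve_\theta\omega\le\bar u$, and monotone iteration applies.
\end{proof}

The nonlinearity of \eqref{ELt} need not be convex in $u$ where $f<0$. However, the equation is always convex in the unknown $w=u^{2-p}$. This rests on the convexity of $|\nabla w|^2/w$, a fact familiar from uniqueness proofs for sublinear equations, where one takes $w=u^2$ (see D\'iaz and Sa\'a \cite{DiSa}). The resulting inequality gives both strict stability below $\theta_\star$ and uniqueness at $\theta_\star$.

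\begin{prop}\label{propconvex}
Let $\theta>0$, let $\vp$ be a solution of \eqref{ELt} and let $\bar u\not\equiv\vp$ be a supersolution. If $e>0$ is a first eigenfunction of $L_{\theta,\vp}$, then
\begin{equation}\label{key}
\lambda_\theta(\vp)\int_Me\,\vp^{p-1}\big(\vp^{2-p}-\bar u^{2-p}\big)>0 .
\end{equation}
In particular $\lambda_\theta(\vp)\ne0$, and $\vp$ is strictly stable if $\vp\le\bar u$.
\end{prop}

\begin{proof}
Let $\alpha=\frac1{p-2}$, so that $(p-1)\alpha=\alpha+1$ and $2p\alpha=n$. For any smooth $w>0$, the chain rule gives
\[
S(w):=-w^{\alpha+1}E_\theta(w^{-\alpha})=\alpha\Dg w+\alpha(\alpha+1)\frac{|\nabla w|^2}{w}-hw+f+\theta aw^n .
\]
Take $w=\vp^{2-p}$ and $\bar w=\bar u^{2-p}$. Then $S(w)=0$ and $S(\bar w)\le0$. By the last expression for $S$, the remainder $R=S(\bar w)-S(w)-S'(w)(\bar w-w)$ equals
\[
R=\alpha(\alpha+1)\,\bar w\,\Big|\nabla\log\frac{\bar w}{w}\Big|^2+\theta a\big(\bar w^n-w^n-nw^{n-1}(\bar w-w)\big).
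\]
Both terms are nonnegative. If $R\equiv0$, then $\bar w/w$ is constant and equals $1$ where $a>0$, contrary to $\bar u\not\equiv\vp$. So $R\ge0$ and $R\not\equiv0$.

On the other hand, since $E_\theta(\vp)=0$, differentiating the definition of $S$ gives
\[
S'(w)(\bar w-w)=-\vp^{1-p}L_{\theta,\vp}\,\phi,\qquad\text{where}\quad\phi=\alpha\vp^{p-1}(w-\bar w).
\]
Therefore $L_{\theta,\vp}\,\phi=\vp^{p-1}(R-S(\bar w))\ge\vp^{p-1}R$. Multiplying by $e$ and integrating gives \eqref{key}.
\end{proof}

\section{Multiplicity of solutions: proof of Theorem \ref{Th1}.}\label{secmult}

\subsection{The threshold.}
Let $\theta_\star$ be the supremum of the $\theta>0$ for which \eqref{ELt} has a solution, with $\sup\emptyset=0$. There is no solution for $\theta>\theta_\star$. If $E_\theta(\bar u)>0$ everywhere, then $\bar u$ remains a supersolution for slightly larger parameters. So, by Lemma \ref{lemlower}, for every $\theta\ge0$,
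\begin{equation}\label{open}
E_\theta(\bar u)>0\ \text{ in $M$ for some smooth $\bar u>0$}\quad\Longrightarrow\quad\theta<\theta_\star .
\end{equation}
Let $e_0>0$ be a first eigenfunction of $\Dg+h$. Its eigenvalue $\lambda_0$ is positive, so $E_0(te_0)=t\lambda_0e_0-t^{p-1}fe_0^{p-1}>0$ for small $t>0$. Hence $\theta_\star>0$.

Suppose that $f$ and $a$ are both positive at some point. To bound $\theta_\star$ we use an integral obstruction in the spirit of \cite{HePaPo}. Take a smooth $\zeta$ with support in $\{f>0\}$ and $a\zeta\not\equiv0$. If $u$ solves \eqref{ELt}, then
\[
\int_M\frac{\zeta^2}{u}\Dg u=\int_M|\nabla\zeta|^2-\int_M\Big|\nabla\zeta-\frac\zeta u\nabla u\Big|^2\le\int_M|\nabla\zeta|^2 .
\]
With the inequality $X+Y\ge X^{1-1/n}Y^{1/n}$ for $X,Y\ge0$, and $(n-1)(p-2)=p+2$, we obtain
\[
\|\zeta\|_h^2\ge\int_M\zeta^2\big(fu^{p-2}+\theta au^{-p-2}\big)\ge\theta^{\frac1n}\int_M\zeta^2(f^+)^{1-\frac1n}a^{\frac1n}.
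\]
The last integral is positive, so $\theta_\star<+\infty$.

\subsection{Two solutions below the threshold.}\label{below}
Let $0<\theta<\theta_\star$, and let $\bar u$ solve $(EL_{\theta'})$ for some $\theta'>\theta$. Then $E_\theta(\bar u)=(\theta'-\theta)a\bar u^{-p-1}$, so $\bar u$ is a supersolution of \eqref{ELt} and not a solution. Lemma \ref{lemlower} gives a solution $\vp_\theta$ with $\ve_\theta\omega\le\vp_\theta\le\bar u$. It is strictly stable by Proposition \ref{propconvex}, and Theorem \ref{Thmp} gives a second solution.

\subsection{The limit case.}
Assume that $\theta_\star<+\infty$. We follow the classical scheme of Crandall and Rabinowitz \cite{CraRab} for convex nonlinearities; for \eqref{ELt} with $f>0$, uniqueness is also derived from degeneracy in \cite{MaWei,Pre}. For $\theta_\star/2\le\theta<\theta_\star$, the equation and the stability of $\vp_\theta$, both tested with $\vp_\theta$, give
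\[
\|\vp_\theta\|_h^2=\int_Mf\vp_\theta^p+\theta\int_Ma\vp_\theta^{-p},\qquad
\|\vp_\theta\|_h^2\ge(p-1)\int_Mf\vp_\theta^p-(p+1)\theta\int_Ma\vp_\theta^{-p}.
\]
Eliminating the integral that contains $f$, we get
\[
(p-2)\|\vp_\theta\|_h^2\le2p\,\theta\int_Ma\vp_\theta^{-p}.
\]
The right-hand side is bounded because $\vp_\theta\ge\ve_{\theta_\star/2}\,\omega$. Theorem \ref{Thbound} therefore applies with $q_0=q=p$. Along a sequence $\theta\to\theta_\star$, $\vp_\theta$ converges in $C^2(M)$ to a solution $\vp_\star$ of $(EL_{\theta_\star})$, and $\lambda:=\lambda_{\theta_\star}(\vp_\star)\ge0$.

Let $e>0$ be a first eigenfunction of $L_{\theta_\star,\vp_\star}$. If $\lambda$ were positive, then $E_{\theta_\star}(\vp_\star+te)=t\lambda e+O(t^2)$ would be positive for small $t>0$, contradicting \eqref{open}. Hence $\lambda=0$. By Proposition \ref{propconvex}, $(EL_{\theta_\star})$ then has no supersolution other than $\vp_\star$, and so no other solution. Theorem \ref{Th1} is proved. \qed

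\end{document}
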